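\documentclass{article}
\usepackage[height=8.6in,width=6.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yfl}{\underline{y}}
\newcommand{\frob}[1]{\|#1\|_{\mathrm F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Accelerated conic fixed-point iterations for\\ Kotz-type likelihoods and Lewis weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
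\maketitle

\begin{abstract}
The fixed-point iteration of Sra and Hosseini computes the maximum likelihood scatter matrix of a Kotz-type distribution when the shape parameter $\beta$ is below $2$. For larger $\beta$ it can diverge. We give an iteration with the same cost per step that converges for every $\beta>1$ and is globally accelerated. For the power exponential family the problem amounts to computing the $\ell_p$ Lewis weights of $n$ vectors, with $p=2\beta$. For $p\ge4$ we reach accuracy $\eps$ in $O(\sqrt p\,[\log^{3/2}(np)+\log(1/\eps)])$ steps, whatever the data; the best previous bound was $O(p\log(np/\eps))$. In this family we attain the asymptotic rate $|\sqrt\beta-1|/(\sqrt\beta+1)$ for every $\beta\ne1$, and we prove that no symmetric reweighting method has a better worst-case rate. As a by-product, a $(1+\eps)$-approximate John ellipsoid can be computed in $O(\eps^{-1/2}\log^2(n/\eps))$ steps.
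\end{abstract}

\section{Introduction}
Many estimators of scatter are defined by a nonlinear equation on the cone of positive definite matrices. Given nonzero vectors $x_1,\dots,x_n$ that span $\R^d$ and a weight function $h$, one seeks a symmetric $S\succ0$ such that
\begin{equation}\label{eq.fp}
S=\Gc(S):=\sum_{i=1}^n h(t_i(S))\,x_ix_i^T,\qquad t_i(S):=x_i^TS^{-1}x_i .
\end{equation}
Sra and Hosseini~\cite{SH} studied the Picard iteration $S\gets\Gc(S)$ in the Thompson metric. They proved that it converges to the solution, when there is one, provided that $h$ is log-contractive: $|\log h(t)-\log h(s)|<|\log t-\log s|$ for $t\neq s$. Their principal application is maximum likelihood estimation for Kotz-type distributions. There $h(t)=t^{\beta-1}+a/t$ with $a\ge0$, after rescaling the data, and their theorem gives convergence for $0<\beta<2$.

This paper removes the upper limit on $\beta$ and, for $a=0$, determines how fast such iterations can be made. We measure cost in \emph{rounds}. A round forms one weighted sum $S$ of the matrices $x_ix_i^T$ and evaluates all the $t_i(S)$. It takes $O(nd^2)$ operations, as does one Picard step or one computation of leverage scores.

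\subsection*{Motivation}
The case $a=0$ is the power exponential, or generalised Gaussian, model~\cite{ZWG}; a geodesically averaged iteration for it was proposed in~\cite{Bouk}. The strongest complexity bounds have been obtained under another name. If $S_*$ solves~\eqref{eq.fp} with $a=0$, the numbers $t_i(S_*)^\beta$ are the $\ell_p$ \emph{Lewis weights} of the data for $p=2\beta$~\cite{Lewis,CP}. Cohen and Peng~\cite{CP} showed that the Picard iteration contracts by the factor $|\beta-1|$, which again covers $\beta<2$. Table~\ref{tab} lists the later progress for $\beta\ge2$. The best bound known to us is due to Padmanabhan~\cite{Pad}, who also reports independent work of L.~Chen.

\begin{table}[h]\centering\small
\begin{tabular}{l|l}
Source & Rounds\\ \hline
Fazel, Lee, Padmanabhan and Sidford~\cite{FLPS} & $O(p^3\log(np/\eps))$\\
Gribling, Sidford and Zhang~\cite{GSZ} & $O(p^2\log(np/\eps))$\\
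Padmanabhan~\cite{Pad} & $O(p\log(np/\eps))$\\
Corollary~\ref{cor.lewis} & $O(\sqrt p\,[\log^{3/2}(np)+\log(1/\eps)])$
\end{tabular}
\caption{\small Computing $\ell_p$ Lewis weights to relative accuracy $\eps$, for $p\ge4$.}\label{tab}
\end{table}

Near its solution the problem has condition number at most $\beta$, so a \emph{local} dependence on $\sqrt\beta$ is to be expected. The difficulty is global. The weights $t_i^{\beta-1}$ can change by a constant factor when $S$ moves a distance $1/\beta$, whereas an accelerated method takes steps of length about $1/\sqrt\beta$. Moreover, relative smoothness, on which~\cite{GSZ} is built, does not by itself permit acceleration~\cite{DTAB}.

We show that an accelerated iteration regulates itself once its state is kept above a small floor. The floor limits the speed at which a weight can rise. Under this speed limit, a data point that meets high curvature loses weight exponentially in the very next step, and this keeps the effective curvature bounded.

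\subsection*{Outline}
Section~\ref{sec.geom} fixes the setting. Section~\ref{sec.acc} presents the iteration and proves our main result, Theorem~\ref{thm.main}. Section~\ref{sec.opt} identifies the optimal asymptotic rate through matching upper and lower bounds. Section~\ref{sec.app} applies these results to Kotz-type distributions, Lewis weights and John ellipsoids. We work in exact real arithmetic throughout.

\section{Geometry of the fixed-point equation}\label{sec.geom}
Let $\beta>0$ and $\kappa:=\beta-1$. We consider weight functions of the form
\begin{equation}\label{eq.h}
h(t)=t^\kappa+h_0(t),\qquad h_0\ge0\text{ nonincreasing},\quad t\,h_0(t)\text{ nondecreasing}.
\end{equation}
Thus $h_0$ is zero, or is any nonincreasing function that is log-nonexpansive in the sense of~\cite{SH}. We assume that~\eqref{eq.fp} has a solution $S_*$, and we write $t_i^*:=t_i(S_*)$. When $h_0=0$ there is always exactly one solution~\cite{CP,ZWG}.

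We shall often use the implication
\begin{equation}\label{eq.lev}
S\succeq c\,x_ix_i^T\quad\Longrightarrow\quad c\,t_i(S)\le1 .
\end{equation}
It shows, for example, that $t_i^*\le1$. Let $\omega\in(0,1]$ be the largest number such that
\begin{equation}\label{eq.omega}
\sum\nolimits_i (t_i^*)^\kappa x_ix_i^T\succeq\omega S_* .
\end{equation}
Note that $\omega=1$ when $h_0=0$.

For $X,Y\succ0$ let $e^{z_1},\dots,e^{z_d}$ be the eigenvalues of $Y^{-1}X$. The Thompson distance, the Riemannian distance and the Bregman divergence of $-\log\det$ are
\[
\delta_T(X,Y)=\max_j|z_j|,\qquad \delta_R(X,Y)=\Bigl(\sum\nolimits_j z_j^2\Bigr)^{1/2},\qquad D(X,Y)=\sum\nolimits_j(e^{z_j}-1-z_j).
\]
The function $e^z-1-z$ is at least $z^2/3$ on $[-1,1]$ and exceeds $1/3$ elsewhere. Hence, for $0<\eps\le1$,
\begin{equation}\label{eq.Ddist}
D(X,Y)\le\eps^2/3\quad\Longrightarrow\quad\delta_T(X,Y)\le\delta_R(X,Y)\le\eps .
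\end{equation}
Direct expansion gives the three-point identity
\begin{equation}\label{eq.3pt}
D(X,Z)=D(X,Y)+D(Y,Z)+\tr\bigl[(Z^{-1}-Y^{-1})(X-Y)\bigr].
\end{equation}
These quantities, and all our iterations, are invariant under a linear change of coordinates. In proofs we may therefore take $S_*=I$.

\begin{example}
Let $h_0=0$. Then $\Gc(cS_*)=c^{1-\beta}S_*$, so for $\beta\ge2$ the Picard iteration fails to converge from every $cS_*$ with $c\ne1$. A different iteration is therefore needed.\footnote{A theorem at the end of \cite[\S5.4]{SH} is printed with the range $\beta\ge1$. It is derived from log-convexity of the density generator, which for $h_0=0$ means $\beta\le1$. This example shows that the printed range cannot be correct.}
\end{example}

\section{An accelerated iteration for large shape parameters}\label{sec.acc}
Let $\beta>1$. The iteration has one free parameter $\tau\in[0,1/n]$, from which we define
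\begin{equation}\label{eq.par}
\yfl=\tau^{1/\beta},\qquad L=\log\frac{20\beta}{\tau},\qquad \eta=\min\bigl\{1,\sqrt{6L/\beta}\bigr\},\qquad\theta=\frac1{10\beta\eta}.
\end{equation}
For $\tau=0$ we take $\eta=1$. Since $\beta\eta^2\ge1$, we have
\begin{equation}\label{eq.small}
\theta\le\eta/10\le1/10,\qquad\beta\theta^2\le1/100,\qquad\beta\theta\eta=1/10\le\beta\theta .
\end{equation}
The state is a matrix $S_k$ and a vector $y_k\in\R^n$. Write $t_k:=(t_i(S_k))_{i=1}^n$. Start from $S_0=\sum_ix_ix_i^T$ and $y_0=(1,\dots,1)$, and for $k\ge0$ set
\begin{equation}\label{eq.alg}
\begin{aligned}
s_{k+1}&=(1-\theta)y_k+\theta t_k,\\
S_{k+1}&=(1-\theta)S_k+\theta\sum\nolimits_i\bigl[s_{k+1,i}^\kappa+h_0(t_{k,i})\bigr]x_ix_i^T,\\
\hat y_{k+1}&=(1-\theta)y_k+\theta t_{k+1},\qquad y_{k+1}=\max\{\hat y_{k+1},\yfl\}.
\end{aligned}
\end{equation}
Operations and inequalities on vectors are coordinatewise. Each step costs one round. Since $S_{k+1}\succeq(1-\theta)S_k$, all iterates are positive definite, and
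\begin{equation}\label{eq.basic}
t_k\ge(1-\theta)t_{k+1},\qquad\hat y_{k+1}=s_{k+1}+\theta(t_{k+1}-t_k).
\end{equation}

Put $\rho(t):=t^\beta/\beta$. For $h_0=0$ and $\tau=0$, scheme~\eqref{eq.alg} is an accelerated Bregman gradient method in the style of~\cite{AT,LZ}, applied to $-\log\det P+\sum_i\rho(x_i^TPx_i)$. The same objective and kernel are used without acceleration in~\cite{GSZ}, where smoothness is likewise verified only between consecutive iterates. Related accelerated methods were observed to be fast for D-optimal design in~\cite{HRX}, with rates certified a posteriori. The floor resembles the fixed-share device of online learning~\cite{HW}. The new ingredients are Lemmas~\ref{lem.speed} and~\ref{lem.stab}.

\subsection{A speed limit}
The numbers $t_k$ can only grow slowly. They therefore cannot get far ahead of their moving average $y_k$, which is confined to a narrow range.

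\begin{lemma}\label{lem.speed}
For all $k\ge0$ we have $t_k\le(1+\eta)y_k$.
\end{lemma}
\begin{proof}
Fix a coordinate and drop its index. Put $t_j=t_0$ and $y_j=1$ for $j<0$. By~\eqref{eq.lev} we have $t_0\le1$, so for every integer $j$,
\[
y_j\ge(1-\theta)y_{j-1}+\theta t_j,\qquad t_{j-1}\ge(1-\theta)t_j,\qquad y_j\ge\yfl .
\]
Let $J\ge0$ and $\xi=1-(1-\theta)^J$. Unrolling $J$ steps gives
\begin{equation}\label{eq.unroll}
y_k\ge(1-\xi)\yfl+\theta t_k\sum\nolimits_{l=0}^{J-1}(1-\theta)^{2l}\ge(1-\xi)\yfl+\xi(1-\xi/2)\,t_k .
\end{equation}
Letting $J\to\infty$ yields $t_k\le2y_k$, which settles the case $\eta=1$.

Now let $\eta^2=6L/\beta<1$. We may suppose that $t_k>y_k$, so that $k\ge1$. We claim that $y_k^\beta\le20\beta$. This is clear if $y_k=\yfl$. Otherwise~\eqref{eq.basic} gives $y_k\le s_k+\theta^2t_k\le s_k+2\theta^2y_k$, whence
\[
s_k^\kappa\ge(1-2\theta^2)^\beta y_k^\kappa\ge(1-2\beta\theta^2)y_k^\kappa\ge\tfrac12y_k^\kappa .
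\]
Also $\theta s_k^\kappa t_k\le1$ by~\eqref{eq.lev}. Thus $y_k^\beta\le y_k^\kappa t_k\le2/\theta\le20\beta$, as claimed.

It follows that $\yfl\ge e^{-L/\beta}y_k\ge(1-\eta^2/6)y_k$. As $J$ grows, $\xi$ increases from $0$ towards $1$ in steps of at most $\theta\le\eta/10$. We can therefore choose $J$ with $\eta/3\le\xi\le\eta/2$. Then~\eqref{eq.unroll} gives
\[
\frac{t_k}{y_k}\le\frac{\xi+\eta^2/6}{\xi(1-\xi/2)}\le\frac{1+\eta/2}{1-\eta/4}\le1+\eta.\qedhere
\]
\end{proof}

Since $s_{k+1}\ge\min\{y_k,t_k\}$, Lemma~\ref{lem.speed} and~\eqref{eq.basic} imply
\begin{equation}\label{eq.conseq}
t_k\le(1+\eta)s_{k+1}\le2s_{k+1},\qquad 0.8\,s_{k+1}\le\hat y_{k+1}\le\bigl(1+\tfrac{20}9\theta^2\bigr)s_{k+1}.
\end{equation}

\subsection{Self-stabilisation}
We need the following form of the classical Schur test.

\begin{lemma}\label{lem.schur}
Let $v_1,\dots,v_n\in\R^d$, let $c_i,w_i>0$, and put $m_i=\sum_jw_j(v_i^Tv_j)^2$. For every nonempty index set $A$ and every symmetric matrix $E$,
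\[
\sum\nolimits_{i\in A}c_i(v_i^TEv_i)^2\le\Lambda\frob E^2,\qquad\Lambda:=\max_{i\in A}\frac{c_im_i}{w_i}.
\]
\end{lemma}
\begin{proof}
Call the left side $Q$. Let $z_i=c_iv_i^TEv_i$ for $i\in A$ and $z_i=0$ otherwise, and put $Z=\sum_iz_iv_iv_i^T$. Then $Q=\tr(ZE)\le\frob Z\frob E$. Using $2z_iz_j\le z_i^2w_j/w_i+z_j^2w_i/w_j$, we get
\[
\frob Z^2=\sum\nolimits_{i,j}z_iz_j(v_i^Tv_j)^2\le\sum\nolimits_iz_i^2m_i/w_i\le\Lambda Q .
\]
Hence $Q^2\le\Lambda Q\frob E^2$.
\end{proof}

Write $D_\rho(y,s):=\rho(y)-\rho(s)-s^\kappa(y-s)\ge0$. The next lemma replaces the smoothness assumption in the usual analysis of accelerated methods.

\begin{lemma}\label{lem.stab}
For all $k\ge0$ we have $\sum_iD_\rho(\hat y_{k+1,i},s_{k+1,i})\le(1-\theta)D(S_k,S_{k+1})$.
\end{lemma}
\begin{proof}
Put $v_i=S_k^{-1/2}x_i$, $E=S_k^{1/2}S_{k+1}^{-1}S_k^{1/2}-I$ and $c_i=s_{k+1,i}^{\kappa-1}$. Then $t_{k+1,i}-t_{k,i}=v_i^TEv_i$.

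Every eigenvalue $\lambda$ of $E$ satisfies $0<1+\lambda\le1/(1-\theta)$, so $\lambda-\log(1+\lambda)\ge(1-\theta)\lambda^2/2$. The right side of the claim is therefore at least $0.4\frob E^2$. On the left, \eqref{eq.conseq} shows that for $\xi$ between $s_{k+1,i}$ and $\hat y_{k+1,i}$,
\[
\rho''(\xi)=\kappa\xi^\kappa/\xi\le\kappa c_i\,e^{1/45}/0.8\le1.3\,\kappa c_i .
\]
By Taylor's theorem and~\eqref{eq.basic}, the left side is at most $0.65\,\kappa\theta^2\sum_ic_i(v_i^TEv_i)^2$. It thus suffices to prove that
\begin{equation}\label{eq.goal}
\kappa\theta^2\sum\nolimits_ic_i(v_i^TEv_i)^2\le0.4\frob E^2 .
\end{equation}

For $k=0$ apply Lemma~\ref{lem.schur} with all $w_i=1$. Then $m_i=t_{0,i}\le1$. Also $0.9\le s_{1,i}\le1$, so $c_i\le10/9$, and~\eqref{eq.goal} follows from~\eqref{eq.small}. For $k\ge1$ let $A=\{i:y_{k,i}=\hat y_{k,i}\}$, and consider the two kinds of index separately.

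\emph{Indices outside $A$.} Here $y_{k,i}=\yfl$, so $s_{k+1,i}\le(1+\theta\eta)\yfl$ by Lemma~\ref{lem.speed}. With~\eqref{eq.conseq} this gives
\[
c_i(v_i^TEv_i)^2\le c_it_{k,i}^2\frob E^2\le4s_{k+1,i}^\beta\frob E^2\le4e^{0.1}\tau\frob E^2 .
\]
As $n\tau\le1$, these indices contribute at most $0.05\frob E^2$ to the left side of~\eqref{eq.goal}.

\emph{Indices in $A$.} We apply Lemma~\ref{lem.schur} with the \emph{previous} weights $w_i=s_{k,i}^\kappa$. Let $W=\sum_iw_ix_ix_i^T$, so that $m_i=x_i^TS_k^{-1}WS_k^{-1}x_i$. From $(1-\theta)S_{k-1}\preceq S_k-\theta W$ we obtain
\[
(1-\theta)^{-1}S_{k-1}^{-1}\succeq(S_k-\theta W)^{-1}\succeq S_k^{-1}+\theta S_k^{-1}WS_k^{-1}.
\]
Fix $i\in A$ and drop the index. The last display gives $t_k\le t_{k-1}/(1-\theta)-\theta m$. Since $y_k=s_k+\theta(t_k-t_{k-1})$,
\begin{align*}
s_{k+1}&=(1-\theta)s_k+\theta(2-\theta)t_k-\theta(1-\theta)t_{k-1}\\
&\le(1-\theta)s_k+\theta\Bigl(\frac1{1-\theta}+\theta\Bigr)t_{k-1}-1.9\,\theta^2m .
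\end{align*}
We have $t_{k-1}\le(1+\eta)s_k$ by~\eqref{eq.conseq}, and
\[
\Bigl(\frac1{1-\theta}+\theta\Bigr)(1+\eta)\le(1+2.2\,\theta)(1+\eta)\le1+1.5\,\eta .
\]
Hence $s_{k+1}/s_k\le1+1.5\,\theta\eta-1.9\,\theta^2m/s_k$. With $z:=\kappa\theta^2m/s_k$, it follows that
\[
(s_{k+1}/s_k)^\kappa\le e^{0.15-1.9z}.
\]
Also $s_{k+1}\ge(1-\theta)\hat y_k\ge0.72\,s_k$. Therefore, however large $m$ may be,
\[
\kappa\theta^2\,\frac{c\,m}{w}=z\,\frac{s_k}{s_{k+1}}\Bigl(\frac{s_{k+1}}{s_k}\Bigr)^\kappa\le\frac{e^{0.15}}{0.72}\,ze^{-1.9z}\le\frac{e^{0.15}}{0.72\cdot1.9\,e}<\frac13 .
\]
By Lemma~\ref{lem.schur} the indices in $A$ contribute at most $\frac13\frob E^2$. Since $\frac13+0.05<0.4$, inequality~\eqref{eq.goal} holds.
\end{proof}

\subsection{Global convergence}
What remains is an energy estimate of a standard kind, with an extra term to absorb $h_0$. Define
\[
\chi(r):=r-1-\log r\ge0,\qquad a_i:=t_i^*h_0(t_i^*),\qquad r_i(S):=t_i(S)/t_i^*,
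\]
and put $N(S):=D(S_*,S)-\sum_ia_i\chi(r_i(S))$.

\begin{lemma}\label{lem.jensen}
For every $S\succ0$ we have $N(S)\ge0$ and $\sum_ia_i\chi(1/r_i(S))\le(1-\omega)[D(S,S_*)+N(S)]$.
\end{lemma}
\begin{proof}
Take $S_*=I$ and $u_i=x_i/\|x_i\|$. Then $r_i(S)=u_i^TS^{-1}u_i$, and $\sum_ia_iu_iu_i^T\preceq(1-\omega)I$ by~\eqref{eq.fp} and~\eqref{eq.omega}. For convex $f\ge0$, Jensen's inequality gives
\[
\sum\nolimits_ia_if(r_i(S))\le\sum\nolimits_ia_iu_i^Tf(S^{-1})u_i\le(1-\omega)\tr f(S^{-1}).
\]
The choice $f=\chi$ proves the first claim. The choice $f(r)=\chi(r)+\chi(1/r)=r+1/r-2$ gives
\[
\sum\nolimits_ia_i\chi(1/r_i(S))\le(1-\omega)[D(S,S_*)+D(S_*,S)]-\sum\nolimits_ia_i\chi(r_i(S)),
\]
which implies the second.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm.main}
Let $\beta>1$, let $h$ satisfy~\eqref{eq.h}, and let $S_*$ solve~\eqref{eq.fp}. For every $\tau\in[0,1/n]$ the iterates~\eqref{eq.alg} satisfy
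\[
D(S_k,S_*)\le\frac n\omega\bigl(3e^{-\theta\omega k}+10\tau\bigr),\qquad k\ge0 .
\]
In particular:
\begin{enumerate}
\item[(i)] If $\tau=0$, then $S_k$ converges linearly to $S_*$, and the solution is unique.
\item[(ii)] If $0<\eps\le1$ and $\tau\le\omega\eps^2/(60n)$, then $\delta_R(S_k,S_*)\le\eps$ as soon as
\[
k\ge\frac{10}{\omega}\min\bigl\{\beta,\sqrt{6\beta L}\bigr\}\log\frac{18n}{\omega\eps^2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Define the energy
\[
\Ec_k:=D(S_k,S_*)+\theta N(S_k)+\sum\nolimits_iD_\rho(y_{k,i},t_i^*).
\]
All its terms are nonnegative. We shall show that
\begin{equation}\label{eq.energy}
\Ec_{k+1}\le(1-\theta\omega)\Ec_k+n\tau/\beta .
\end{equation}
Below, plain symbols refer to step $k$ and a superscript $+$ to step $k+1$, except that $s:=s_{k+1}$.

\emph{The matrix terms.} Write $S^+=(1-\theta)S+\theta T$, so that $(1-\theta)(S-S^+)=\theta(S^+-S_*)-\theta(T-S_*)$. Apply~\eqref{eq.3pt} to $(S,S^+,S_*)$, multiply by $1-\theta$, and use
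\[
\tr[(S_*^{-1}-(S^+)^{-1})(S^+-S_*)]=D(S^+,S_*)+D(S_*,S^+).
\]
The result is
\begin{equation}\label{eq.mat}
D(S^+,S_*)+\theta D(S_*,S^+)=(1-\theta)[D(S,S_*)-D(S,S^+)]+\theta(Y-X),
\end{equation}
where $Y-X=\tr[(S_*^{-1}-(S^+)^{-1})(T-S_*)]$ is split as
\[
X=\sum\nolimits_i\bigl(s_i^\kappa-(t_i^*)^\kappa\bigr)(t_i^+-t_i^*),\qquad Y=\sum\nolimits_i\bigl(h_0(t_i)-h_0(t_i^*)\bigr)(t_i^*-t_i^+).
\]
By~\eqref{eq.h}, $h_0(t_i)$ lies between $h_0(t_i^*)$ and $h_0(t_i^*)/r_i$. So the $i$th term of $Y$ equals $\lambda_ia_i(1/r_i-1)(1-r_i^+)$ for some $\lambda_i\in[0,1]$. Moreover,
\[
(1/r_i-1)(1-r_i^+)=\chi(1/r_i)+\chi(r_i^+)-\chi(r_i^+/r_i)\le\chi(1/r_i)+\chi(r_i^+),
\]
and the right side is nonnegative. Lemma~\ref{lem.jensen} now gives $Y\le(1-\omega)[D(S,S_*)+N(S)]+\sum_ia_i\chi(r_i^+)$. Inserting this in~\eqref{eq.mat}, we obtain
\begin{equation}\label{eq.mat2}
D(S^+,S_*)+\theta N(S^+)\le(1-\theta\omega)[D(S,S_*)+\theta N(S)]-(1-\theta)D(S,S^+)-\theta X .
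\end{equation}

\emph{The scalar terms.} Fix $i$ and drop the index. The function $f:=D_\rho(\cdot,t^*)$ is convex and vanishes at $t^*$. Let $\ell$ be its tangent at $s$; it has slope $s^\kappa-(t^*)^\kappa$ and satisfies $\ell\le f$. Since $\hat y^+=(1-\theta)y+\theta t^*+\theta(t^+-t^*)$,
\[
f(\hat y^+)=\ell(\hat y^+)+D_\rho(\hat y^+,s)\le(1-\theta)f(y)+\theta\bigl(s^\kappa-(t^*)^\kappa\bigr)(t^+-t^*)+D_\rho(\hat y^+,s).
\]
Raising $\hat y^+$ to the floor increases $f$ by at most $\rho(\yfl)=\tau/\beta$. Sum over $i$ and add~\eqref{eq.mat2}. The terms $\theta X$ cancel, and Lemma~\ref{lem.stab} yields~\eqref{eq.energy}.

\emph{The initial energy.} As $t_i^*\le1$, we have $D_\rho(1,t_i^*)\le1$ and $S_0\succeq\omega S_*$. Therefore
\[
\Ec_0\le n+D(S_0,S_*)+D(S_*,S_0)\le n+\sum\nolimits_it_i^*+\tr(S_0^{-1}S_*)\le3n/\omega .
\]
Iterating~\eqref{eq.energy} and using $\beta\theta\ge1/10$ proves the stated bound. Claims (i) and (ii) follow from~\eqref{eq.Ddist} and~\eqref{eq.par}; uniqueness holds because the iterates do not depend on $S_*$.
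\end{proof}

\section{The optimal rate of convergence}\label{sec.opt}
In this section $h_0=0$, and $\beta\neq1$ is any positive number. Put
\[
\zeta:=\frac{\sqrt\beta-1}{\sqrt\beta+1},\qquad q:=|\zeta|,\qquad\Gamma:=\max\{\beta,1/\beta,1/q\}.
\]
Then $\Gamma\ge2$, $1-q\ge\Gamma^{-1/2}$ and $1/\Gamma\le|\kappa|\le\Gamma$. For $\beta\ge2$ we have $\Gamma\le\max\{\beta,6\}$. All implied constants are absolute. We show that $q$ is the best possible rate within the following class of algorithms.

\begin{defn}[Symmetric reweighting method]
In each round, a \emph{reweighting method} chooses real weights $w_i$ with $S=\sum_iw_ix_ix_i^T\succ0$, and data point $i$ receives the value $t_i(S)$. The method is \emph{symmetric} if any two points that have received the same values in all previous rounds are given the same weight. Its output after $k$ rounds is the matrix that it chooses for round $k+1$.
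\end{defn}

The weights may otherwise be computed in any way. The class contains the Picard iteration started from $\sum_ix_ix_i^T$, its rescaled version in~\cite{SH}, the iteration of~\cite{Pad}, and~\eqref{eq.alg}. It also allows momentum and line searches on the weights.

\subsection{Attaining the rate}
Close to the solution neither the floor nor the speed limit is needed. We can switch to successive relaxation, with the parameter given by Young's classical theory~\cite{Young}. Let $\vartheta:=1-\zeta=2/(1+\sqrt\beta)$ and $s_0=t_0$, and iterate
\begin{equation}\label{eq.sor}
s_{k+1}=\zeta s_k+\vartheta t_k,\qquad S_{k+1}=\zeta S_k+\vartheta\sum\nolimits_is_{k+1,i}^\kappa x_ix_i^T .
\end{equation}
What matters here is that the basin of attraction has a size independent of the data.

\begin{prop}\label{prop.local}
There is an absolute constant $C$ such that, if $\delta_R(S_0,S_*)\le\Gamma^{-C}$, then~\eqref{eq.sor} is well defined and $\delta_R(S_k,S_*)\le(k+1)q^k$ for all $k$.
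\end{prop}
\begin{proof}
Take $S_*=I$, $u_i=x_i/\|x_i\|$ and $\sigma_i=\|x_i\|^{2\beta}$, so that $\sum_i\sigma_iu_iu_i^T=I$. For symmetric $H$ and $b\in\R^n$,
\begin{equation}\label{eq.bessel}
\sum\nolimits_i\sigma_i(u_i^THu_i)^2\le\frob H^2,\qquad\Bigl\|\sum\nolimits_i\sigma_ib_iu_iu_i^T\Bigr\|_{\mathrm F}^2\le\sum\nolimits_i\sigma_ib_i^2 .
\end{equation}
The first inequality follows from $(u_i^THu_i)^2\le u_i^TH^2u_i$, and the second is its adjoint. Thus the self-adjoint operator $\Kc H:=\sum_i\sigma_i(u_i^THu_i)u_iu_i^T$ has spectrum in $[0,1]$.

Write $S_k=I+Z_k$. Then $s_{k,i}=x_i^T(I+H_k)x_i$, where $H_0=S_0^{-1}-I$ and
\begin{align*}
H_{k+1}&=\zeta H_k+\vartheta\bigl[(I+Z_k)^{-1}-I\bigr],\\
Z_{k+1}&=\zeta Z_k+\vartheta\sum\nolimits_i\sigma_i\bigl[(1+u_i^TH_{k+1}u_i)^\kappa-1\bigr]u_iu_i^T .
\end{align*}
Let $\xi_k=(H_k,Z_k)$, measured in the Frobenius norm, and let $\Mc$ be the linearisation of this recursion at $0$. In an orthonormal eigenbasis of $\Kc$, it splits into blocks
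\[
\begin{pmatrix}\zeta&-\vartheta\\ \vartheta\kappa\lambda\zeta&\zeta-\vartheta^2\kappa\lambda\end{pmatrix},\qquad\lambda\in[0,1].
\]
Since $\vartheta^2\kappa=4\zeta$, each block has determinant $\zeta^2$ and trace $2\zeta(1-2\lambda)$. Both its eigenvalues therefore have modulus $q$. By unitary triangularisation, $\|\Mc^k\|\le q^k+kq^{k-1}\|\Mc\|$.

For $|b|\le1/(2\Gamma)$ we have $(1+b)^\kappa-1-\kappa b=O(\Gamma^2b^2)$. By~\eqref{eq.bessel}, $\sum_i\sigma_i(u_i^THu_i)^4\le\frob H^4$. Using the second inequality of~\eqref{eq.bessel} for the remainder, we find $B=\Gamma^{O(1)}$, $B\ge2$, such that $\|\Mc^k\|\le B(k+1)q^k$ and such that, whenever $\|\xi_k\|\le1/B$, the next step is well defined and
\[
\|\xi_{k+1}-\Mc\xi_k\|\le B\|\xi_k\|^2 .
\]

For $C$ large enough, $\|\xi_0\|\le q(1-q)^3/(8B^3)$. We claim that $\|\xi_k\|\le2B(k+1)q^k\|\xi_0\|$ for all $k$. This bound is below $1/B$, because $(k+1)q^k\le1/(1-q)$. If it holds for all $j<k$, then
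\begin{align*}
\|\xi_k\|&\le B(k+1)q^k\|\xi_0\|+\sum\nolimits_{j<k}B^2(k-j)q^{k-1-j}\|\xi_j\|^2\\
&\le B(k+1)q^k\|\xi_0\|\Bigl[1+4B^3q^{-1}\|\xi_0\|\sum\nolimits_{j\ge0}(j+1)^2q^j\Bigr].
\end{align*}
The series is at most $2/(1-q)^3$, so the bracket is at most $2$ and the claim follows. Finally, $\delta_R(S_k,I)\le2\frob{Z_k}\le(k+1)q^k$.
\end{proof}

\begin{theorem}\label{thm.upper}
There is a symmetric reweighting method whose output $S$ after $N_0+k$ rounds satisfies $\delta_R(S,S_*)\le(k+1)q^k$, for every data set and every $k\ge0$. Here
\[
N_0=\begin{cases}O\bigl(\min\{\beta,\sqrt{\beta\log(n\Gamma)}\}\,\log(n\Gamma)\bigr),&\beta>1,\\[2pt] O\bigl(\beta^{-1}\log(n\Gamma)\bigr),&\beta<1.\end{cases}
\]
\end{theorem}
\begin{proof}
It suffices to reach accuracy $\Gamma^{-C}$ in $N_0$ rounds and then run~\eqref{eq.sor}. For $\beta>1$ use Theorem~\ref{thm.main}(ii) with $\omega=1$, $\eps=\Gamma^{-C}$ and $\tau=\eps^2/(60n)$.

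For $\beta<1$ use the Picard iteration, as in~\cite{SH,CP}. Keep the notation of the previous proof. If $e^{-r}I\preceq S\preceq e^rI$, each weight $t_i(S)^\kappa$ is within a factor $e^{(1-\beta)r}$ of $(t_i^*)^\kappa$. So each step multiplies $\delta_T(S,I)$ by at most $1-\beta$. The starting matrix $S_0=\sum_i\sigma_i^{1/\beta}u_iu_i^T$ satisfies $S_0\preceq I$, since $\sigma_i\le1$. For every unit vector $v$ some $i$ has $\sigma_i(u_i^Tv)^2\ge1/n$, and hence $v^TS_0v\ge n^{-1/\beta}$. Thus $\delta_T(S_0,I)\le\beta^{-1}\log n$. Since $\delta_R\le\sqrt d\,\delta_T$, the bound follows.
\end{proof}

\subsection{A matching lower bound}
We combine the chain construction from the theory of gradient methods~\cite{Nest} with the indistinguishability argument for anonymous networks~\cite{Ang}. A defect in a cycle influences the solution at distance $k$ by about $q^k$, but news of it travels only one step per round.

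\begin{theorem}\label{thm.lower}
For every $k\ge0$ there is a data set with $d=2k+5$ and $n=2d$ on which the output $S$ of every symmetric reweighting method after $k$ rounds satisfies $\delta_T(S,S_*)\ge\Gamma^{-O(1)}q^k$.
\end{theorem}
\begin{proof}
\emph{A recurrence.} Let $M=k+2$. For small $\eps>0$ put $z_0=1+\eps$ and $z_1=2z_0^{-1/\kappa}-z_0$, and define $z_2,\dots,z_{M+1}$ by
\begin{equation}\label{eq.rec}
\Bigl(\frac{z_{j-1}+z_j}2\Bigr)^\kappa+\Bigl(\frac{z_j+z_{j+1}}2\Bigr)^\kappa=\frac2{z_j}.
\end{equation}
With $z_{-j}:=z_j$, equation~\eqref{eq.rec} then holds for all $|j|\le M$.

We must choose $\eps$ so that this recurrence stays well defined and positive. The map $(z_{j-1},z_j)\mapsto(z_j,z_{j+1})$ fixes $(1,1)$. On a ball of radius $\Gamma^{-O(1)}$ about this point it is smooth, with second derivatives bounded by $\Gamma^{O(1)}$. Its linearisation is $b_{j+1}=-(\zeta+1/\zeta)b_j-b_{j-1}$, with eigenvalues $-\zeta$ and $-1/\zeta$. These differ by at least $1-q$, so the maximum norm $\|\cdot\|$ in the eigenbasis $(1,-\zeta)$, $(1,-1/\zeta)$ is within a factor $\Gamma^{O(1)}$ of the Euclidean norm.

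Put $v_j=(z_j-1,z_{j+1}-1)$. For a sufficiently large $B=\Gamma^{O(1)}$ and $\eps\le B^{-2}$, we therefore have $\|v_0\|\le B\eps$ and
\[
\|v_{j+1}\|\le q^{-1}\|v_j\|(1+B\|v_j\|)\qquad\text{whenever }\|v_j\|\le1/B .
\]
Choose $\eps=(1-q)q^M/(4B^2)$. Induction gives $\|v_j\|\le2B\eps q^{-j}$ for $j\le M$, since these bounds imply $\sum_jB\|v_j\|\le\frac12$ and $e^{1/2}<2$. So all the $z_j$ are well defined and positive. Also $z_1/z_0=2(1+\eps)^{-\beta/\kappa}-1$, and hence
\begin{equation}\label{eq.gap}
|\log(z_1/z_0)|\ge\Gamma^{-O(1)}\eps\ge\Gamma^{-O(1)}q^k .
\end{equation}

\emph{The data.} Index the standard basis $e_j$ of $\R^d$ by $-M,\dots,M$, and arrange these indices in a cycle. To each edge $\{j,j+1\}$ with $-M\le j<M$ attach the two vectors $(e_j\pm e_{j+1})/\sqrt2$. To the closing edge attach $\gamma^{1/(2\beta)}(e_M\pm e_{-M})/\sqrt2$, where $\gamma>0$ is defined by $\gamma z_M^\kappa=((z_M+z_{M+1})/2)^\kappa$.

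Let $c=2^{-1/\beta}$ and $S_*=\Diag(1/(cz_j))$. The two vectors on the edge $\{j,j+1\}$ have $t_i(S_*)=c(z_j+z_{j+1})/2$, and their outer products add up to $e_je_j^T+e_{j+1}e_{j+1}^T$. The closing edge contributes $\gamma(cz_M)^\kappa$ to each of its two diagonal entries. Hence $\Gc(S_*)$ is diagonal, and by~\eqref{eq.rec} its $j$th entry is $2c^\kappa/z_j=1/(cz_j)$. So $S_*$ is the solution.

\emph{Indistinguishability.} In round $1$ all weights are equal. If the two vectors on each edge have equal weights, then the matrix is diagonal and they receive equal values. By induction, this remains so in every round.

Call the distance of an edge from the closing edge its \emph{level}. We claim that in round $l$ all edges of level at least $l$ have the same weight. This holds for $l=1$. Suppose that it holds up to round $l$. The value received on an edge depends only on the weights of that edge and its two neighbours. So all edges of level at least $l+1$ have received identical values, and they get the same weight in round $l+1$.

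The edges that meet the vertices $0$ and $1$ have level at least $M-1=k+1$. The output $S$ is therefore diagonal with $S_{00}=S_{11}$. Thus $\delta_T(S,S_*)\ge\frac12|\log(z_1/z_0)|$, and~\eqref{eq.gap} completes the proof.
\end{proof}

\begin{remark}
Fix $\beta$. By Theorems~\ref{thm.upper} and~\ref{thm.lower}, the smallest error that a symmetric method can guarantee after $k$ rounds, over data sets with at most $4k+10$ points, is $q^{k+O_\beta(\log k)}$. The lower bound does not apply to algorithms that use the data in other ways, such as Newton's method.
\end{remark}

\section{Application to Kotz-type distributions and Lewis weights}\label{sec.app}

\subsection{Maximum likelihood estimation}
A Kotz-type density is proportional to $\det(S)^{-1/2}\varphi(v^TS^{-1}v)$, where $\varphi(t)=t^{\alpha-d/2}\exp(-(t/b)^\beta)$ and $\alpha,\beta,b>0$. Let $v_1,\dots,v_n$ be nonzero samples that span $\R^d$, and let $\alpha\le d/2$. The likelihood equation is~\eqref{eq.fp} with
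\[
x_i=\Bigl(\frac{2\beta}{nb^\beta}\Bigr)^{1/(2\beta)}v_i,\qquad h(t)=t^{\beta-1}+\frac{d-2\alpha}{nt},
\]
and this $h$ satisfies~\eqref{eq.h}. The maximum likelihood estimate always exists when $\alpha=d/2$. For $\alpha<d/2$ it exists if every nonzero proper subspace $V$ contains fewer than $n\dim V/(d-2\alpha)$ samples~\cite[\S5.2]{SH}. Theorem~\ref{thm.main} gives the following.

\begin{corr}
Let $\beta>1$ and $0<\alpha\le d/2$, and suppose that the maximum likelihood estimate exists. Then iteration~\eqref{eq.alg} with $\tau=0$ converges to it linearly. With $\tau=\omega\eps^2/(60n)$, the iteration reaches Riemannian distance $\eps$ from it in $O(\omega^{-1}\sqrt\beta\log^{3/2}(2n\beta/(\omega\eps)))$ rounds.
\end{corr}

Together with the theorem of~\cite{SH} for $\beta\le1$, this covers every $\beta>0$. A lower bound on $\omega$ is enough to choose $\tau$, and $\omega=1$ when $\alpha=d/2$.

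\subsection{Lewis weights and the John ellipsoid}
Let $h_0=0$ and $0<\eps\le1/2$. If $\delta_T(S,S_*)\le\eps/\beta$, then each $t_i(S)^\beta$ is within a factor $e^\eps$ of the Lewis weight $(t_i^*)^\beta$. Conversely, weights $\sigma_i$ with this accuracy give a matrix $\sum_i\sigma_i^{\kappa/\beta}x_ix_i^T$ within Thompson distance $\eps$ of $S_*$, when $\beta>1$. For $\beta\ge2$ we have $\log(1/q)=\Theta(\beta^{-1/2})$, so Theorems~\ref{thm.upper} and~\ref{thm.lower} yield the next result.

\begin{corr}\label{cor.lewis}
For $p\ge4$, the $\ell_p$ Lewis weights can be computed to relative accuracy $\eps$ with
\[
O\bigl(\min\{p,\sqrt{p\log(np)}\}\log(np)+\sqrt p\,\log(1/\eps)\bigr)
\]
leverage score computations. There is an absolute constant $C$ such that, for $\eps\le p^{-C}$, symmetric methods need $\Omega(\sqrt p\,\log(1/\eps))$ such computations in the worst case.
\end{corr}

Following Cohen, Cousins, Lee and Yang~\cite{CCLY}, call $w\ge0$ a \emph{$(1+\eps)$-approximate John weighting} for the polytope $\{v:|x_i^Tv|\le1\text{ for all }i\}$ if $\sum_iw_i=d$ and $t_i(\sum_jw_jx_jx_j^T)\le1+\eps$ for all $i$. They find one in $O(\eps^{-1}\log(n/d))$ rounds. Li et al.~\cite{Li} obtain a better dependence on $\eps$, at the price of constants that depend on the conditioning of the data. The following bound has no such constants.

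\begin{corr}
A $(1+\eps)$-approximate John weighting can be computed in $O(\eps^{-1/2}\log^2(n/\eps))$ rounds.
\end{corr}
\begin{proof}
Take $\beta=2+\eps^{-1}\log(n/d)$. By Theorem~\ref{thm.main}, the stated number of rounds gives $S$ with $\delta_T(S,S_*)\le\eps/\beta$. Then $\tilde w_i:=t_i(S)^\kappa$ is within a factor $e^\eps$ of $(t_i^*)^\kappa$, so $t_i(\sum_j\tilde w_jx_jx_j^T)\le e^\eps t_i^*\le e^\eps$. Since $\sum_i(t_i^*)^\beta=d$, H\"older's inequality gives
\[
\sum\nolimits_i\tilde w_i\le e^\eps d\,(n/d)^{1/\beta}\le e^{2\eps}d .
\]
Rescaling $\tilde w$ to have sum $d$ yields an $e^{3\eps}$-approximate weighting. Now replace $\eps$ by $\eps/6$.
\end{proof}

\section{Conclusion}
We extended fixed-point maximum likelihood estimation for Kotz-type distributions with $\alpha\le d/2$ to all shape parameters. For Lewis weights we reduced the dependence of the number of rounds on $p$ from $p$ to $\sqrt p$, and we determined the optimal asymptotic rate of symmetric reweighting methods for every $p\ne2$.

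Some gaps remain. For $h_0=0$, the natural target is a bound of $O(\sqrt{\max\{\beta,1/\beta\}}\,\log(n\Gamma/\eps))$ rounds. We meet it in the term that depends on $\eps$. Our start-up cost, however, carries an extra factor $\sqrt{\log(n\Gamma)}$ when $\beta>1$, and it is not accelerated when $\beta<1$. For $\alpha<d/2$ we do not claim that the dependence on $\omega$ is optimal. We have not studied finite precision or carried out numerical experiments.

\end{document}
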